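\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}
\newcommand{\Wh}{\widehat W}
\newcommand{\ot}{\otimes}

\begin{document}

\begin{center}
\textbf{\Large Exact spectral gap for random brickwork circuits\\[1ex] with dual-unitary gates}\\[2ex]
MSC numbers (2020): 81P45; 60B15; 82C10\\
Keywords: random quantum circuit; dual-unitary gate; spectral gap; unitary design
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\textsl{We study brickwork circuits on a ring, built from a fixed two-site gate and Haar random one-site gates. For any entangling dual-unitary qubit gate, of entangling power $p$, the modulus of the subleading eigenvalue of the $k$-th moment operator tends to $(1-p)^2$ for every $k\ge2$. This proves a conjecture of Bensa and \v Znidari\v c for $k=2$ and extends it to all moments. When the size goes to infinity before the depth, iSWAP is the unique fastest qubit gate, with rate $1/9$. Qudits and the second moment of the open chain are also treated.}
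\end{abstract}

Random brickwork circuits are a basic model of scrambling and a basic source of unitary designs. Their $k$-th moments approach those of the Haar measure at a speed set by the subleading eigenvalue of a non-Hermitian transfer matrix, the moment operator. For Haar random two-site gates, this eigenvalue stays away from $1$ uniformly in the size \cite{BHH}, and for qubits also uniformly in $k$ \cite{BH,DF}. Its exact value is known for $k=2$ \cite{Den}.

Less is known when the two-site gate is fixed and only the one-site gates are random. There are general comparison bounds \cite{Yada}, and an exact solution at $k=2$ for gates obeying a free-fermion condition \cite{Suz}. The fastest circuits found numerically lie outside this class: their gates are dual-unitary. Bensa and \v Znidari\v c obtained the values $1/9$ (ring) and $1/4$ (open chain) for iSWAP at $k=2$, and conjectured a formula for all dual-unitary qubit gates \cite{BZ1,BZ2}. Jonay and Zhou identified the relevant modes, a magnon and a domain wall, and computed the magnon rate exactly \cite{JZ}; see \cite{RKB} for related work on state designs. What remained unproved is that no other mode is slower, and that the magnon gives an eigenvalue of the finite ring. As for the best gate, iSWAP was recently shown to maximize the Hermitian second-moment gap when gates act on randomly chosen edges \cite{LZ}. For the brickwork there is numerical evidence \cite{KLL}.

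In this letter we prove the conjectured formula on the ring, for all moments at once, and we determine the best qubit gate in the thermodynamic limit. The obstacle is that the averaged dynamics does not conserve the number of excitations. We follow instead the two ends of an excitation. They move at the speed of light, as is familiar in dual-unitary circuits \cite{BKP,CL}, and each reverses its direction at most once. The dynamics is therefore triangular. We show that each end costs a factor $\sqrt{1-p}$ per layer, whatever $k$ and whatever lies between the ends.

\section{Brickwork circuit and moment operator}

This section defines the model and lists the properties of the averaged gate that the proofs use.

\subsection{Two-site gate}

Let $d\ge2$ and $q=d^2-1$. We equip $\cM=\mathrm{End}(\mathbb C^d)$ with the scalar product $\mathrm{tr}(a^\dagger b)/d$ and write $\cM=\mathbb C1\oplus\cM_0$, where $\cM_0$ consists of the traceless matrices. A gate $W\in U(d^2)$ acts unitarily on $\cM\ot\cM$ by $\Wh(X)=WXW^\dagger$. With $a,b$ running over an orthonormal Hermitian basis of $\cM_0$, set
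\[
\alpha=\frac1q\sum_{a,b}\langle b\ot1,\Wh(a\ot1)\rangle^2,\qquad
\beta=\frac1q\sum_{a,b}\langle 1\ot b,\Wh(a\ot1)\rangle^2,\qquad p=1-\alpha-\beta .
\]
The number $p$ is the normalized entangling power \cite{ZZF}, and $W$ is dual-unitary if and only if $\alpha=0$. The quantities $(1+q\alpha)/d^2$ and $(1+q\beta)/d^2$ are purities of two-party marginals of the Choi state of $W$. Complementary marginals have equal purities, so $\alpha$ and $\beta$ do not change when the two sites are exchanged or $W$ is replaced by $W^\dagger$.

For qubits, $W=\exp(\frac{i\pi}4\sum_{j}a_j\,\sigma^j\ot\sigma^j)$ up to one-site gates \cite{KC}. With $c_j=\cos^2(\pi a_j/2)$, one finds
\[
3\alpha=\sum_{i<j}c_ic_j,\qquad 3\beta=\sum_{i<j}(1-c_i)(1-c_j).
\]
Thus $3(\alpha+\beta)$ is the mean number of equal pairs among three independent bits, which gives $p\le2/3$. The dual-unitary gates form the family $(a_x,a_y,a_z)=(1,1,a_z)$, for which $1-p=(2-\cos\pi a_z)/3$. Up to one-site gates, the only one with $p=2/3$ is iSWAP ($a_z=0$), and the only one with $p=0$ is SWAP.

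\subsection{Moment operator}

Consider a ring of $n\ge4$ sites, with $n$ even. One period $U$ of the circuit is a layer of gates on $(1,2),(3,4),\dots$, followed by a layer on $(2,3),\dots,(n,1)$. Each gate is $W$, multiplied on both sides by independent Haar random one-site unitaries. The moment operator is
\[
T=\mathbb E\,\big[\mathrm{Ad}(U)^{\ot k}\big]\quad\mbox{on}\quad(\cM^{\ot k})^{\ot n}.
\]
We call the $k$ factors replicas. Let $P$ be the same average for $U$ Haar random in $U(d^n)$. It is an orthogonal projection and $TP=PT=P$. Hence $A=T-P$ satisfies $A^t=T^t-P=(1-P)T^t$.

There are two natural rates, depending on whether the depth or the size goes to infinity first:
\begin{equation}
\rho_{n,k}=\lim_{t\to\infty}\|A^t\|^{1/t},\qquad
\gamma_k=\lim_{t\to\infty}\Big(\limsup_{n\to\infty}\|A^t\|\Big)^{1/t}.
\end{equation}
The first is the modulus of the subleading eigenvalue of $T$. By submultiplicativity both limits are infima over $t$, so $\limsup_n\rho_{n,k}\le\gamma_k$. Adding a replica equal to the identity intertwines the operators of orders $k$ and $k+1$. Therefore $\|A^t\|$, $\rho_{n,k}$ and $\gamma_k$ are non-decreasing in $k$.

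\subsection{Vacua}

The one-site averages project on the space $V\subset\cM^{\ot k}$ of $U(d)$-invariant tensors, so we work on $V^{\ot n}$. The space $V$ is spanned by the permutation operators $e_\sigma$, $\sigma\in S_k$, which are unit vectors. Each gate acts as the compression $G$ of $\Wh^{\ot k}$ to $V\ot V$. The contractions $G$ and $G^*$ fix every $e_\sigma\ot e_\sigma$, and $G^*$ is the operator attached to $W^\dagger$.

The vectors $e_\sigma^{\ot n}$, which we call vacua, span the range of $P$. Right multiplication by a permutation operator on all sites is unitary and commutes with $G$. All vacua are thus equivalent to the one built on $e=e_{\rm id}$.

The off-diagonal entries in a row of the Gram matrix of the $e_\sigma^{\ot\ell}$ are positive and add up to $\prod_{j=1}^{k-1}(1+jd^{-\ell})-1$. This is less than $1/2$ if $d^\ell\ge2k^2$. In that case, for arbitrary vectors $f_\sigma$,
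\begin{equation}\label{gram}
\frac12\sum_\sigma\|f_\sigma\|^2\le\Big\|\sum_\sigma e_\sigma^{\ot\ell}\ot f_\sigma\Big\|^2\le\frac32\sum_\sigma\|f_\sigma\|^2 .
\end{equation}

A window is a proper arc $J$ made of pairs of the first layer. Let $T_J$ be the part of $T$ formed by the gates inside $J$, and let $P_J$ be the projection on the span of the $e_\sigma^{\ot J}$. If $p>0$, there is $\theta\in(0,1)$ such that, for every window,
\begin{equation}\label{gap}
\|T_J(1-P_J)\|\le\theta .
\end{equation}
The constant $\theta$ depends on $W$ and $k$, and for qubits on $W$ only. Appendix \ref{app} derives this from the known gaps of Haar random circuits.

For $k=2$, the space $V$ has the orthonormal basis $e$, $\bar e=q^{-1/2}\sum_aa\ot a$, and the swap operator is $s=(e+\sqrt q\,\bar e)/d$. In this basis the entries of $G$ are sums of squares, hence non-negative, as in the Markov chain description of \cite{ODP,BZ1}. The matrix $G$ is symmetric, and
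\begin{equation}\label{G2}
G(\bar e\ot e)=\alpha\,\bar e\ot e+\beta\,e\ot\bar e+\frac p{\sqrt q}\,\bar e\ot\bar e .
\end{equation}
The same formula holds with the two sites exchanged.

\section{Convergence rates}

\subsection{Dual-unitary gates}

Our main result concerns the gates such that
\begin{equation}\label{DU}
\alpha=0,\qquad 0<p<1-d^{-2}.
\end{equation}
For qubits, these are all the dual-unitary gates not equivalent to SWAP. Under this condition, for every $k\ge2$,
\begin{equation}\label{main}
\lim_{n\to\infty}\rho_{n,k}=\gamma_k=(1-p)^2 .
\end{equation}
For qubits the limit is $(2-\cos\pi a_z)^2/9$, which at $k=2$ is the conjectured formula. For iSWAP it equals $1/9$, against $(4/5)^4\approx0.41$ for Haar random gates at $k=2$ \cite{Den}.

The upper bound is quantitative. There is a constant $C$ such that, for all $t\ge1$,
\begin{equation}\label{upper}
\|A^t\|\le C\,t^3(1-p)^{2t}\qquad\mbox{if}\quad n\ge C\,t\,(t+\log k).
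\end{equation}
The constant depends on $W$ and $k$, and for qubits on $W$ only. For qubits, $\rho_{n,k_n}$ therefore tends to $(1-p)^2$ along any sequence $k_n\ge2$ with $\log k_n=o(n)$.

\subsection{Arbitrary gates}

Let $W$ be any gate with $p<1$, and let $z\ge1-p$ be the positive root of
\begin{equation}\label{cubic}
z^3=(1-p)z^2+2\alpha^2p^2/q .
\end{equation}
Then, for all $k\ge2$, $t\ge1$ and even $n\ge4$,
\begin{equation}\label{lower}
\|A^t\|\ge(1-p)^2z^{2t-2}-\frac{nq}{d^{2n}-1},\qquad\mbox{and hence}\qquad\gamma_k\ge z^2 .
\end{equation}
For qubits $z\ge1/3$, with equality only if $p=2/3$ and $\alpha=0$. Together with (\ref{main}), this gives, for every two-qubit gate and every $k\ge2$,
\begin{equation}\label{opt}
\gamma_k\ge\tfrac19,\quad\mbox{with equality if and only if $W$ is iSWAP up to one-site gates.}
\end{equation}

\subsection{Open chain}

Remove the gate on $(n,1)$, take $k=2$, and denote the two rates by $\rho_n^{\rm op}$ and $\gamma^{\rm op}$. Put $m=\max(1-p,1/d)$. Every gate satisfies $\gamma^{\rm op}\ge m^2$, and under condition (\ref{DU}),
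\begin{equation}\label{open}
\limsup_{n\to\infty}\rho_n^{\rm op}\le\gamma^{\rm op}=m^2 .
\end{equation}
For qubits, the optimal value $1/4$ is reached for $0\le a_z\le1/3$, in agreement with \cite{BZ1,JZ}.

The next two sections contain the proofs. From now on, $C$ denotes constants independent of $n$ and $t$.

\section{Proof of relations (\ref{main}), (\ref{upper}) and (\ref{lower})}

Condition (\ref{DU}) is assumed, except in Section \ref{sec:any}.

\subsection{Action of one gate}

Let $V^\circ$ be the orthogonal complement of $e$ in $V$, and let $\kappa=\sqrt{1-p}$. We claim that, for $v,v'\in V^\circ$,
\begin{align}
&G(v\ot e)\in V\ot V^\circ,\label{g1}\\
&\|G(v\ot e)\|\le\kappa\,\|v\|,\label{g2}\\
&|\langle e\ot v',G(v\ot e)\rangle|\le\kappa^2\,\|v\|\,\|v'\| .\label{g3}
\end{align}
By the symmetries of $\alpha$ and $\beta$, the same relations then hold for $G^*$, and with the sites exchanged.

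Write $V=\bigoplus_IV_I$, where the tensors of $V_I$ are traceless in the replicas of $I\subset\{1,\dots,k\}$ and equal to the identity in the others. We have $V_\emptyset=\mathbb Ce$, and $V_I=0$ when $|I|=1$. The operator $G$ preserves the set of replicas in which a two-site tensor is traceless, so different sets $I$ have orthogonal images. We may thus take $v,v'\in V_I$, and we choose two distinct replicas $i,j\in I$.

Since $\alpha=0$, the space $\Wh(\cM_0\ot1)$ is orthogonal to $\cM\ot1$. Applied in replica $i$, this gives (\ref{g1}).

Let $R$ be the projection on $\Wh(\cM_0\ot1)$, and let $R_i$ be its action on replica $i$. For $w\in V\ot V$,
\[
|\langle w,G(v\ot e)\rangle|=|\langle R_iw,\Wh^{\ot k}(v\ot e)\rangle|\le\|R_iw\|\,\|v\| .
\]
As $w$ is invariant under $U(d)\times U(d)$, we may replace $R$ by its average over this group in $\|R_iw\|^2=\langle w,R_iw\rangle$. By Schur's lemma, the average is scalar on each of the inequivalent irreducible spaces $\mathbb C\,1\ot1$, $\cM_0\ot1$, $1\ot\cM_0$ and $\cM_0\ot\cM_0$. Taking traces, the four scalars are $0$, $0$, $1-p$ and $p/q$. Condition (\ref{DU}) gives $p/q<1-p$, and (\ref{g2}) follows.

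Finally, let $\Phi$ be the block of $\Wh$ from $\cM_0\ot1$ to $1\ot\cM_0$. It is a contraction of $\cM_0$ with $\mathrm{tr}\,\Phi^*\Phi=q(1-p)$. The left side of (\ref{g3}) equals
\[
|\langle v',\Phi^{\ot I}v\rangle|\le\|\Phi_j^*v'\|\,\|\Phi_iv\| .
\]
Schur's lemma gives $\|\Phi_iv\|=\kappa\|v\|$ and $\|\Phi_j^*v'\|=\kappa\|v'\|$, which proves (\ref{g3}).

For $k=2$, formula (\ref{G2}) allows us to replace $\kappa$ in (\ref{g2}) by a smaller constant $\kappa_1$, which also appears in \cite{FB}:
\[
\kappa_1^2=(1-p)^2+p^2/q,\qquad\eta:=\kappa_1^2/\kappa^2<1 .
\]

\subsection{Ends of an excitation}\label{sec:ends}

Consider the infinite chain, with all sites in the state $e$ at infinity. The orthogonal complement of the vacuum is the orthogonal sum $\cH=\bigoplus_{x\le y}\cH_{xy}$. In $\cH_{xy}$, the sites $x$ and $y$ are in $V^\circ$, the sites between them are arbitrary, and all other sites are in the state $e$. We call $x$ and $y$ the ends.

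The right end is \emph{outgoing} if it is the left site of its gate in the coming layer, and \emph{incoming} otherwise. The mirror definition applies to the left end. One layer acts on the right end as follows, and symmetrically on the left end.
\begin{itemize}
\item An outgoing end moves to $y+1$, by (\ref{g1}), and remains outgoing. The corresponding block of its gate has norm at most $\kappa$, by (\ref{g2}).
\item An incoming end may stay at $y$. It is then outgoing for the next layer, and we say that it \emph{turns}.
\item Otherwise, site $y$ is left in the state $e$. Since $G^*$ fixes $e\ot e$, site $y-1$ is then in $V^\circ$. The end moves to $y-1$ and remains incoming. This block has norm at most $\kappa$, by (\ref{g2}) for $G^*$.
\end{itemize}
Over $\ell$ layers an end has at most $\ell+2$ histories: it is outgoing from the start, it turns in one given layer, or it never turns.

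Insert the projections on the $\cH_{xy}$ between the layers, and group the terms according to the histories of the two ends. Each group shifts $x$ and $y$ by fixed amounts. It therefore sends distinct spaces $\cH_{xy}$ into distinct ones, and its norm is the largest norm of its blocks.

Consider a layer in which no end turns. If the ends lie in different gates, the block is a tensor product of two factors of norm at most $\kappa$ and of contractions. If they lie in the same gate, then $x=y$, because two incoming ends cannot both move inwards there. In that case (\ref{g3}) applies. Both cases give a factor $\kappa^2=1-p$. At most two layers contain a turn, so
\begin{equation}\label{line}
\|T^t|_\cH\|\le(2t+2)^2(1-p)^{2t-2}.
\end{equation}

For $k=2$ we need a refinement. Let $Q$ be the projection on $\bigoplus_x\cH_{xx}$. The contribution of each end to the increment of the width $y-x$ takes the values $-1,0,+1$, in this order. The width is thus a convex function of time, and the times at which it vanishes form an interval. This has two consequences.

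First, a history which starts and finishes with width zero has width zero throughout. By (\ref{G2}),
\begin{equation}\label{shift}
QT^tQ=(1-p)^{2t}\times(\mbox{translation by $\pm2t$, according to the parity of the site}).
\end{equation}

Second, if the width is positive at the middle time, it is positive during the whole first half or the whole second half of the evolution. In that half, each layer without a turn has the ends in different gates and gives the factor $\kappa_1^2$. Hence
\begin{equation}\label{wide}
\|T^t(1-Q)T^t|_\cH\|\le(4t+2)^2\,\eta^{2t-2}(1-p)^{4t-4}.
\end{equation}

\subsection{Upper bound on the ring}\label{sec:up}

A vector on the ring need not have ends. We show that, up to a small error, some window is in a vacuum, and we cut the ring there.

Choose $K$ disjoint windows $J_1,\dots,J_K$ of length $L=2\lfloor n/2K\rfloor$, and assume that $d^{L-4t}\ge2k^2$. With the projections $N_j=\prod_{i<j}(1-P_{J_i})$, we have
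\begin{equation}\label{part}
1=\sum_{j=1}^KP_{J_j}N_j+N_{K+1}.
\end{equation}
The operator $T$ is $\prod_jT_{J_j}$ followed by a contraction. So (\ref{gap}) gives
\begin{equation}\label{bad}
\|A^tN_{K+1}\|\le\|TN_{K+1}\|\le\theta^K .
\end{equation}

Let $J$ be one of the windows, and let $v=\sum_\sigma e_\sigma^{\ot J}\ot f_\sigma$ be in the range of $P_J$. Remove from each term its component along its own vacuum:
\begin{equation}\label{dec}
e_\sigma^{\ot J}\ot f_\sigma=c_\sigma e_\sigma^{\ot n}+v_\sigma,\qquad v_\sigma\perp e_\sigma^{\ot n},\qquad\|v_\sigma\|\le\|f_\sigma\| .
\end{equation}
Then $A^tv=(1-P)\sum_\sigma T^tv_\sigma$. During the $2t$ layers, the arc $J'$ formed by the $L-4t$ central sites of $J$ remains in the state $e_\sigma$. Cutting the ring in the middle of $J'$ identifies the evolution of $v_\sigma$ with an evolution on the infinite chain. By (\ref{line}) and the equivalence of the vacua,
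\[
T^tv_\sigma=e_\sigma^{\ot J'}\ot g_\sigma,\qquad\|g_\sigma\|\le(2t+2)^2(1-p)^{2t-2}\|f_\sigma\| .
\]
We apply (\ref{gram}) on $J'$ to the $g_\sigma$, and on $J$ to the $f_\sigma$. With (\ref{part}) and (\ref{bad}), this yields
\[
\|A^t\|\le\sqrt3\,K\,(2t+2)^2(1-p)^{2t-2}+\theta^K .
\]
Take for $K$ the least integer with $\theta^K\le(1-p)^{2t}$, so that $K\le Ct$. The assumption on $L$ holds as soon as $n\ge K(4t+2+\log_d2k^2)$. This proves (\ref{upper}), and thus $\gamma_k\le(1-p)^2$.

\subsection{Existence of the eigenvalue}

To prove (\ref{main}), it remains to show that $\liminf_n\rho_{n,2}\ge(1-p)^2$. Since $A$ is not normal, a test vector is not enough. We compare $A^{2t}$ with an operator of rank $2n$. Here $k=2$, the integer $t$ is fixed, $\Lambda=(1-p)^{4t}$, and $o(1)$ refers to $n\to\infty$.

Each of the two vacua has $n$ orthonormal one-site excitations. Let $Q_\sigma$ be the projection on those of the vacuum $\sigma$. Let $B:\mathbb C^{2n}\to V^{\ot n}$ have these $2n$ vectors as columns, so that $BB^*=\sum_\sigma Q_\sigma$. Two vectors equal to $e$ and to $s$, respectively, on $\ell$ common sites have relative overlap at most $d^{-\ell}$. Therefore $B^*B=1+o(1)$ and $\|PB\|=o(1)$, and the matrix elements of $T^{2t}$ between excitations of different vacua are exponentially small in $n$.

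Define
\[
X=A^tB,\qquad Y=B^*A^t,\qquad E=A^t(1-BB^*)A^t,\qquad\mbox{so that}\qquad A^{2t}=XY+E .
\]
By (\ref{upper}) and (\ref{shift}), for large $n$,
\begin{equation}\label{YX}
\|X\|\,\|Y\|\le Ct^6\Lambda,\qquad YX=\Lambda\,\Sigma+o(1),
\end{equation}
where $\Sigma$ is a permutation matrix.

We estimate $E$ through (\ref{part}), now with $K$ the least integer such that $\theta^K\le\eta^{2t}\Lambda$. Again $K\le Ct$, and $L$ grows linearly with $n$. For large $n$ we have $\|1-BB^*\|\le1$, so $\|EN_{K+1}\|\le\theta^K$.

Take a unit vector in the range of $P_J$, and decompose it as in (\ref{dec}). The vacua are annihilated by $E$. The vector $v_\sigma$ is orthogonal to its own vacuum, and its relative overlap with the other one is at most $d^{-L}$. Hence $Pv_\sigma=o(1)$. For $\tau\ne\sigma$, we also have
\[
\|Q_\tau T^tv_\sigma\|\le\sqrt n\,d^{-(L-4t-1)}\|v_\sigma\|=o(1).
\]
It follows that
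\[
Ev_\sigma=(1-P)\,T^t(1-Q_\sigma)T^tv_\sigma+o(1).
\]
As $L>8t$ for large $n$, we can cut the ring and apply (\ref{wide}). Summing over the two vacua and the $K$ windows, we get
\begin{equation}\label{E}
\|E\|\le Ct^3\eta^{2t}\Lambda+o(1).
\end{equation}

On the circle $|\zeta|=\Lambda/2$, relation (\ref{YX}) gives $\|(\zeta-YX)^{-1}\|\le3/\Lambda$ for large $n$. The identity
\[
(\zeta-XY)^{-1}=\zeta^{-1}\big(1+X(\zeta-YX)^{-1}Y\big)
\]
then gives $\|(\zeta-XY)^{-1}\|\le Ct^6/\Lambda$. Since $\eta<1$, the product of this bound with (\ref{E}) is less than $1$ for every large fixed $t$ and all large $n$. No eigenvalue of $XY+\lambda E$ can therefore meet the circle when $\lambda$ goes from $0$ to $1$.

The non-zero eigenvalues of $XY$ are those of $YX$, and all $2n$ of them lie outside the circle. So $A^{2t}$ has $2n$ eigenvalues outside the circle, and $\rho_{n,2}\ge2^{-1/(2t)}(1-p)^2$ for large $n$. Letting $t\to\infty$ and using the monotonicity in $k$ completes the proof of (\ref{main}).

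\subsection{Lower bound for arbitrary gates}\label{sec:any}

It suffices to take $k=2$. Let $u$ be the normalized sum of the $n$ vectors with $\bar e$ on one site and $e$ elsewhere. It is orthogonal to $e^{\ot n}$, and its overlap with $s^{\ot n}$ is $\sqrt{nq}\,d^{-n}$. Hence
\[
\langle u,Pu\rangle=\frac{nq}{d^{2n}-1}.
\]
The entries of $G$ are non-negative, so we bound $\langle u,T^tu\rangle$ from below by keeping only the paths built from two kinds of moves. Their weights are read from (\ref{G2}).
\begin{itemize}
\item In one layer, a single excitation stays or hops. The total weight is $\alpha+\beta=1-p$.
\item In three layers, it splits into a pair, both members stay in place, and the pair merges on either site. The total weight is $(p/\sqrt q)\,\alpha^2\,(2p/\sqrt q)$.
\end{itemize}
The weight $h_\ell$ of these paths over $\ell$ layers equals $(1-p)^\ell$ for $\ell\le2$, and for $\ell\ge3$ it obeys
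\[
h_\ell=(1-p)h_{\ell-1}+\frac{2\alpha^2p^2}q\,h_{\ell-3}.
\]
By (\ref{cubic}) and induction, $h_\ell\ge(1-p)^2z^{\ell-2}$. Since $\|A^t\|\ge h_{2t}-\langle u,Pu\rangle$, relation (\ref{lower}) follows.

\section{Proof of relation (\ref{open})}

In this section $k=2$.

\subsection{Lower bound}

The vector $u$ of Section \ref{sec:any} gives $\gamma^{\rm op}\ge(1-p)^2$ for any gate, because an idle boundary site contributes the weight $1$. Next, let $w=s^{\ot n/2}\ot e^{\ot n/2}$, so that $Pw\to0$ as $n\to\infty$. The number $\langle w,T^tw\rangle$ is the mean purity of the Choi state of the circuit across the central bond. Only $t$ gates cross this bond, so the Schmidt rank is at most $d^{2t}$ and the purity is at least $d^{-2t}$. Therefore $\gamma^{\rm op}\ge m^2$.

For the upper bound, we assume (\ref{DU}) again.

\subsection{Domain wall}

Let $\cW$ be the space of the infinite chain in the state $s$ far to the left and $e$ far to the right. Let $\bar s\in V$ be a unit vector orthogonal to $s$. We decompose first according to the last site orthogonal to $e$, and then according to the first site orthogonal to $s$. This gives the orthogonal sum $\cW=\bigoplus_y\mathbb Cu_y\oplus\bigoplus_{x<y}\cW_{xy}$, with
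\[
u_y=\cdots\ot s\ot\bar e_y\ot e\ot\cdots,\qquad
\cW_{xy}=\cdots\ot s\ot\bar s_x\ot V\ot\cdots\ot V\ot\bar e_y\ot e\ot\cdots .
\]
The sum is complete because $\langle e,s\rangle^\ell\to0$ as $\ell\to\infty$. We call the states $u_y$ thin, and those of $\cW_{xy}$ wide.

The rules of Section \ref{sec:ends} apply to the right end. By the equivalence of the vacua, they also apply to the left end of a wide state. A wide state whose ends lie in different gates stays wide, and it gains a factor $1-p$ unless an end turns. If the ends share a gate, either both turn or the state becomes thin.

A thin state either stays thin or becomes wide with two outgoing ends, after which it remains wide. If it stays thin and its right end does not turn, the amplitude is, by (\ref{G2}),
\[
\langle s\ot\bar e,G(\bar e\ot e)\rangle=\langle\bar e\ot e,G(s\ot\bar e)\rangle=\frac{\beta+p}d=\frac1d .
\]
Every layer thus gives a factor at most $m$, with at most four exceptions: one turn for each end, one passage from wide to thin, and one from thin to wide. There are $O(t^4)$ histories, and each of them fixes the displacements of the ends. As in Section \ref{sec:ends}, we conclude that
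\begin{equation}\label{wall}
\|T^t|_\cW\|\le Ct^4m^{2t}.
\end{equation}

\subsection{Boundary}

Consider the half-line $\{1,2,\dots\}$, in the state $e$ at infinity. Let $D$ be the action of one period on the orthogonal complement of the vacuum. We show that the spectral radius of $D$ is at most $m^2$.

Fix $r\ge1$, and let $K$ be the least integer with $\theta^K\le m^{2r}$. Cover an interval $[1,y_0]$ by $K$ disjoint windows of length $4r+4$. Apply (\ref{part}) to a vector whose right end lies beyond $y_0$; the projections involved preserve this property.

If a window is in the state $e$ or $s$, the evolution over $r$ periods factorizes across its middle. The left factor is a contraction. The right factor acts on a vector of $\cH$ or of $\cW$, respectively. By (\ref{gram}), (\ref{line}), (\ref{bad}) and (\ref{wall}), the operator $D^r$ has norm at most $Cr^5m^{2r}$ on vectors whose right end lies beyond $y_0$. Here $C$ is independent of $r$.

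At the beginning of a period, the right end is outgoing if $y$ is odd and incoming if $y$ is even. An end which reaches site $1$ waits there during the idle layer, and is outgoing afterwards. Hence $D$ is triangular with respect to the parity of $y$, and its two diagonal blocks move the end by $+2$ and by $-2$.

In the $t$-th power of either block, the end lies beyond $y_0$ except during the first or the last $y_0$ periods. This power therefore has norm at most $(Cr^5m^{2r})^{\lfloor(t-y_0)/r\rfloor}$ for $t\ge y_0$. Both blocks, and so $D$ itself, have spectral radius at most $(Cr^5)^{1/r}m^2$. The claim follows as $r\to\infty$.

Finally, we repeat Section \ref{sec:up} on the open chain. A window in a vacuum splits the evolution into a tensor product of two half-line evolutions, each equivalent to $1\oplus D^t$. Thus, for every $K$,
\[
\limsup_{n\to\infty}\|A^t\|\le\sqrt3\,K\,\|D^t\|+\theta^K .
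\]
Choosing $K\le Ct$ with $\theta^K\le m^{2t}$ gives $\gamma^{\rm op}\le m^2$, which proves (\ref{open}).

\section{Conclusion}

On a ring, the spectral gap of a random brickwork circuit with a dual-unitary gate obeying (\ref{DU}) tends to $1-(1-p)^2$, for all moments $k\ge2$. The proof rests on the triangular motion of the ends of an excitation, and on an estimate for one gate which does not depend on the number of replicas. It also shows that iSWAP is the fastest two-qubit gate in the thermodynamic limit.

Some questions are not settled here. For gates which are not dual-unitary, and on the open chain, our lower bounds concern the rate $\gamma$; we have not shown that the subleading eigenvalue reaches them. The open chain is treated only for $k=2$. For $d\ge3$, the range $p\ge1-d^{-2}$, where pairs of domain walls are expected to dominate, also remains to be studied.

\appendix
\section{Uniform gap}\label{app}

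We prove (\ref{gap}) for any gate with $p>0$, by a comparison with Haar random gates similar to that of \cite{Yada}. Let $\Pi$ be the projection on the span of the $e_\sigma\ot e_\sigma$. We first show that
\[
\mu:=\sup_k\|G-\Pi\|<1 .
\]
Let $\cK$ be the image of $U(d)\times U(d)$ in $PU(d^2)$, and let $\cK'=W^{-1}\cK W$. Then $G^*G=P_\cK P_{\cK'}P_\cK$, where $P_\cK$ and $P_{\cK'}$ are the averages over the two subgroups.

Since $p>0$, the Lie algebras of $\cK$ and $\cK'$ differ. The orthogonal complement of the first one is irreducible under $\cK$, so together they generate $\mathfrak{su}(d^2)$; this is the argument of \cite{Bry}. Hence $\cK$ and $\cK'$ generate $PU(d^2)$, and $\|P_\cK P_{\cK'}P_\cK\|<1$ in each non-trivial irreducible representation.

By Baire's theorem, some product $(\cK\cK')^j$ has an interior point. The product map is analytic, so by Sard's theorem it is a submersion almost everywhere. The corresponding convolution of Haar measures is therefore absolutely continuous. By the Riemann--Lebesgue lemma,
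\[
\|P_\cK P_{\cK'}P_\cK\|^j=\|(P_\cK P_{\cK'})^jP_\cK\|
\]
is less than $1/2$ in all but finitely many irreducible representations. This proves $\mu<1$.

Let $F_1,F_2$ be the two layers of $T_J$, and let $\Pi_1,\Pi_2$ be the same layers with $G$ replaced by $\Pi$. We use the known bound
\[
\|\Pi_2\Pi_1-P_J\|\le\theta_0<1,
\]
where $\theta_0$ depends on $d$ and $k$ but not on $J$ \cite{BHH}. For $d=2$, one may take $\theta_0=1-2^{-53}$ for all $k$ \cite{BH}.

Each $F_i$ is the identity on the range of $\Pi_i$. It preserves the orthogonal complement, where its norm is at most $\mu$. Let $v$ be a unit vector with $P_Jv=0$, and let $\delta=\|(1-\Pi_1)v\|$. Then $\|\Pi_2F_1v\|\le\theta_0+\delta$, and
\[
\|T_Jv\|^2\le\|F_1v\|^2\le1-(1-\mu^2)\delta^2,\qquad
\|T_Jv\|^2\le\mu^2+(1-\mu^2)(\theta_0+\delta)^2 .
\]
Using the first bound when $\delta\ge(1-\theta_0)/2$, and the second otherwise, we obtain (\ref{gap}).

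\end{document}
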